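\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Zeros of power series at the square-root scale]{Zeros of power series with M\"obius and divisor-type coefficients at the square-root scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic behaviour of $F(z)=\sum\mu(n)a(n)z^n$, about which L\'evy asked in 1930, is determined unconditionally for a class of analytic weights $a(n)$ containing $(n!)^{-\kappa}$ for every $\kappa>0$. On every large circle, $\log|F|$ is shown to differ in the mean from the logarithm of the maximal term by $O(\log^5\nu)$, where $\nu$ is the central index. As a consequence, the zeros are counted with a square-root error term. Up to logarithms, they are also equidistributed at the scale of their own spacing, at every radius and in almost all directions. The same results are obtained for the square-free indicator, the divisor functions, $r_2(n)$ and Ramanujan's $\tau(n)$. For equidistribution in all directions, the exponent $2/21$ of Benatar, Borichev and Sodin for the square-free indicator is raised to $1/3$ for these weights. This is shown to be the exact exponent for the class of bounded integer sequences congruent to $\mu(n)$ modulo $2$. The proofs use integer determinants and a lower bound for linear complexity in short intervals.
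\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The M\"obius function $\mu(n)$ equals $(-1)^k$ if $n$ is a product of $k$ distinct primes, and is zero otherwise. Given positive weights $a(n)$ and multipliers $\xi(n)$, such as $\mu(n)$, define
\begin{equation}\label{Fdef}
F(z):=\sum_{n=0}^{\infty}\xi(n)a(n)z^n.
\end{equation}
Suppose that $a(n)=e^{-\Phi(n)}$ with $\Phi$ convex, and write $|z|=R=e^x$. The smoothed central index $\nu$, the logarithm $V$ of the smoothed maximal term, and the width parameter $\sigma$ are the functions of $x$ given by \cite[Section 1.2]{bbs2}
\begin{equation}\label{nuV}
\Phi'(\nu)=x,\qquad V:=\nu x-\Phi(\nu),\qquad \sigma:=\frac{1}{\Phi''(\nu)}.
\end{equation}
Thus $V'=\nu$ and $V''=\sigma$, and the significant terms of \eqref{Fdef} lie within about $\sqrt{\sigma}$ of $\nu$. For $a(n)=1/n!$, Stirling's formula gives $\nu=R+O(1)$, $\sigma\sim R$ and $V=R+O(\log R)$.

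If the multipliers are irregular enough, one expects $\log|F|$ to stay near $V$. The counting measure $n_F$ of the zeros should then be near the measure
\begin{equation*}
d\gamma:=\frac{\sigma}{2\pi}\,dx\,d\theta\qquad(z=e^{x+i\theta}),
\end{equation*}
which we extend towards the origin with a smooth positive radial density so that $\gamma(\{|z|\le R\})=\nu$ for large $R$. In the coordinates $(x,\theta)$ the expected spacing of the zeros is of order $\sigma^{-1/2}$, and equidistribution at a smaller scale is impossible.

The study of this phenomenon for random signs goes back to Littlewood and Offord \cite{lo}. Nazarov, Nishry and Sodin \cite{nns} counted the zeros of such random series in discs with the error exponent $\frac12+\epsilon$. Deterministic multipliers of the form $e^{2\pi if(n)}$ were treated by Chen and Littlewood \cite{cl}, by Eremenko and Ostrovskii \cite{eo}, and by Borichev, Nishry and Sodin \cite{bns}.

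The case $\xi=\mu$ was raised by L\'evy \cite[Section 18]{levy}, who suggested that the Riemann hypothesis might be relevant; see the account in \cite[Section 3.4]{bbs1}. Benatar, Borichev and Sodin \cite{bbs1} proved that for $a(n)=1/n!$ the binary Chowla conjecture implies
\begin{equation}\label{qual}
n_F(R;\alpha,\beta)=\frac{\beta-\alpha}{2\pi}R+o(R),
\end{equation}
where the left-hand side counts the zeros with $|z|\le R$ and $\alpha\le\arg z\le\beta$. The two-point Chowla and Elliott theorems of the recent preprint \cite{oai} supply this hypothesis. To our knowledge, the published results for $\mu$ go no further than \eqref{qual}.

Local questions were taken up in \cite{bbs2}. For a positive function $\delta$ of $x$, extend $\rho(z):=|z|\delta$ to a smooth positive radial function on $\mathbb{C}$. We say that the zeros are \emph{equidistributed at the scale} $\delta$ if there is a constant $C$ such that
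\begin{equation}\label{equi}
|n_F(\Omega)-\gamma(\Omega)|\le C\gamma(\partial_C\Omega)
\end{equation}
for every compact set $\Omega$, where $\partial_C\Omega$ is the $C$-neighbourhood of $\partial\Omega$ in the metric $|dz|/\rho(z)$. This is called $(\gamma,\rho)$-equidistribution in \cite{bbs2}. There the scale $\sigma^{-1/2}$ is reached, up to logarithms, for independent multipliers and for certain quadratic phases. The arithmetic examples are harder: the scale $\sigma^{-c}$ is obtained for $c<1/6$ for random multiplicative functions, and for $c<2/21$ for the square-free indicator $\mu^2$. The authors point out that they have no examples which decide whether exponents below $1/2$ reflect the true discrepancy.

For arithmetic multipliers, these results all come from estimates for the correlations of $\xi$. We use two other facts about $\mu(n)$: it is an integer, and it vanishes on many arithmetic progressions. For analytic weights, these facts alone lead to the square-root scale in the radial count and in almost all directions. For instance, the number of zeros of $\sum\mu(n)z^n/n!$ in $|z|\le R$ is
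\begin{equation*}
R+O\bigl(R^{1/2}\log^{5/2}R\bigr).
\end{equation*}
For \eqref{equi}, which allows no exceptional directions, we obtain the exponent $1/3$ and prove that it is best possible in the class of sequences considered.

\section{Main results}\label{mr}

We call the weights \emph{regular} if $a(n)=e^{-\Phi(n)}$ for large $n$, where $\Phi$ is holomorphic in a region $|\zeta|>t_0$, $|\arg\zeta|<\alpha_0$, is real and convex on the real axis, and satisfies
\begin{gather}
\Phi'(t)\to\infty,\qquad t^{-6/5}\ll\Phi''(t)\ll t^{-1},\label{reg1}\\
|\Phi''(\zeta)|\ll\Phi''(t)\qquad(|\zeta-t|\le c_0t)\label{reg2}
\end{gather}
as $t\to\infty$, for some small $c_0>0$. Examples are $(n!)^{-\kappa}$ and $1/\Gamma(1+\kappa n)$ for $\kappa>0$, and $(\log n)^{-n}$. Thus every positive order of growth occurs, including infinite order.

Throughout, the weights are regular, $\xi(n)$ is an integer for $n\ge1$, and $\xi(n)\ll n^A$ for some $A\ge0$. The constant term may be any complex number, so the results also apply to the solutions of $F(z)=w$ for fixed $w$. Implied constants may depend on $a$ and $\xi$. We put
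\begin{equation*}
\ell:=\log\sigma,\qquad u(x+i\theta):=\log|F(e^{x+i\theta})|-V(x).
\end{equation*}

A sequence $\xi$ with values in a field satisfies a \emph{recurrence of order} $N$ on an interval $I$ if there is a non-zero vector $(b_0,\dots,b_N)$ over that field with
\begin{equation*}
b_0\xi(n)+\cdots+b_N\xi(n+N)=0\qquad(n,\,n+N\in I\cap\mathbb{Z}).
\end{equation*}
The least such $N$ for $I=[t-H,t+H]$, over $\mathbb{Q}$, is the \emph{linear complexity} $\mathcal{L}(t,H)$. Our first theorem bounds $u$ in terms of it.

\begin{theorem}\label{mean}
Let $x$ be sufficiently large. Suppose that $1\le K\le\sigma^{1/5}$, $1\le H_0\le\sigma^{2/3}$ and
\begin{equation}\label{hyp}
\mathcal{L}(\nu,H)\ge H/K\qquad(H_0\le H\le\sigma^{3/4}).
\end{equation}
Then
\begin{equation}\label{mean1}
\int_0^{2\pi}|u(x+i\theta)|\,d\theta\ll K\ell^2+\frac{H_0^2}{\sigma}.
\end{equation}
Moreover, for every interval $J$ of length $(K\ell/\sigma)^{1/3}$,
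\begin{equation}\label{mean2}
\int_J|u(x+i\theta)|\,d\theta\ll K\ell.
\end{equation}
\end{theorem}

The proof is a local and quantitative form of P\'olya's determinant argument \cite{polya} for the P\'olya--Carlson theorem. Integrality was used for a related purpose in \cite[Theorem 6]{bns}, where it rules out spectral gaps for non-periodic stationary sequences; see also \cite{bsw}. Here we count, at every scale, all the arcs on which $F$ is small.

The hypothesis \eqref{hyp} is verified by means of the next result.

\begin{theorem}\label{complexity}
Let $\mathbb{F}$ be a field, and let $q_1,\dots,q_k\in[2,Q]$ be pairwise coprime integers which are non-zero in $\mathbb{F}$. Let $\eta$ be an $\mathbb{F}$-valued sequence on $[t-H,t+H]$ which vanishes on some residue class modulo each $q_i$. If $\eta(n_0)\ne0$ for some $n_0$ with $|n_0-t|\le H/2$, then every recurrence satisfied by $\eta$ on $[t-H,t+H]$ has order at least $\min\{2^k,H/(2Q)\}$.
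\end{theorem}

Let $\frac12\le\vartheta<\frac23$. We say that $\xi$ is \emph{sifted with exponent} $\vartheta$ if its image $\eta$ in some field $\mathbb{F}$, either $\mathbb{Q}$ or a field of prime order, has the following properties.
\begin{itemize}
\item[(S1)] For $\gg y/\log y$ primes $p\le y$, as $y\to\infty$, the sequence $\eta$ vanishes at all positive integers in some residue class modulo $p^2$.
\item[(S2)] For every large $t$, there is an $n=t+O(t^{\vartheta})$ with $\eta(n)\ne0$.
\end{itemize}
Write $n_F(R)$ for the number of zeros in $|z|\le R$, and define the boxes
\begin{equation*}
\mathcal{Q}(\theta,\delta):=\{e^{x'+i\theta'}:|x'-x|\le\delta,\ |\theta'-\theta|\le\delta\}.
\end{equation*}

\begin{theorem}\label{zeros}
Let $\xi$ be sifted with exponent $\vartheta$, and put $E:=\ell^5+\nu^{2\vartheta}/\sigma$. For all large $R=e^x$,
\begin{gather}
\int_0^{2\pi}\bigl|\log|F(Re^{i\theta})|-V\bigr|\,d\theta\ll E,\label{z1}\\
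n_F(R)=\nu+O\bigl(\sqrt{\sigma E}\bigr),\label{z2}
\end{gather}
and, for $\sqrt{E/\sigma}\le\delta\le\sigma^{-1/4}$,
\begin{equation}\label{z3}
\int_0^{2\pi}\left|\frac{n_F(\mathcal{Q}(\theta,\delta))}{\gamma(\mathcal{Q}(\theta,\delta))}-1\right|d\theta\ll\frac{1}{\delta}\sqrt{\frac{E}{\sigma}}.
\end{equation}
Moreover, the zeros are equidistributed at the scale $\sigma^{-1/3}\ell^{4/3}$. In particular, uniformly for $0\le\alpha<\beta\le2\pi$,
\begin{equation}\label{z4}
n_F(R;\alpha,\beta)=\frac{\beta-\alpha}{2\pi}\,\nu+O\bigl(\sigma^{2/3}\ell^{4/3}\bigr).
\end{equation}
\end{theorem}

The first case of the following corollary answers L\'evy's question for regular weights.

\begin{corollary}\label{examples}
Theorem \textup{\ref{zeros}} holds with $E=\ell^5$ for each of the following multipliers:

\textup{(i)} $\mu(n)$, $\mu^2(n)$, and every integer sequence of polynomial growth whose support is the set of square-free numbers;

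\textup{(ii)} the divisor function $\sum_{d\mid n}d^k$, for each integer $k\ge0$;

\textup{(iii)} Ramanujan's function $\tau(n)$;

\textup{(iv)} the number $r_2(n)$ of representations of $n$ as a sum of two squares.
\end{corollary}

For these multipliers, \eqref{z3} shows that at every large radius all but a vanishing proportion of the boxes with $\delta=\sigma^{-1/2}\ell^3$ contain asymptotically the expected number of zeros. That number is of order $\ell^6$. In the problem \eqref{equi}, the exponent $2/21$ of \cite{bbs2} for $\mu^2$ becomes $1/3$. So does the exponent $1/6$ for random multiplicative signs on the square-free numbers, and the conclusion now holds for every choice of the signs.

\begin{remark}
The weights in \cite{bbs2} need only be twice differentiable, subject to size conditions. Our proof uses analyticity, and the comparisons above refer to weights admissible in both settings, such as $(n!)^{-1/2}$.
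\end{remark}

We record the classical case separately.

\begin{corollary}\label{exptype}
Let $F(z)=\sum\xi(n)z^n/n!$, with $\xi$ as in Corollary \textup{\ref{examples}}. Then
\begin{gather*}
\int_0^{2\pi}\bigl|\log|F(Re^{i\theta})|-R\bigr|\,d\theta\ll\log^5R,\qquad n_F(R)=R+O\bigl(R^{1/2}\log^{5/2}R\bigr),\\
n_F(R;\alpha,\beta)=\frac{\beta-\alpha}{2\pi}R+O\bigl(R^{2/3}\log^{4/3}R\bigr).
\end{gather*}
The last formula also holds for the series $\sum_pz^p/p!$ over the primes, for which $n_F(R)=R+O(R^{21/40})$.
\end{corollary}

Finally, neither of the exponents $1/2$ and $1/3$ in Theorem \ref{zeros} can be improved.

\begin{theorem}\label{sharp}
Fix any regular weights.

\textup{(i)} There is a sequence as in Corollary \textup{\ref{examples}(i)} for which $n_F(R)-\nu=\Omega(\sqrt{\sigma\ell})$, and for which $F$ has arbitrarily distant zero-free annuli of logarithmic width $\gg\sqrt{\ell/\sigma}$.

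\textup{(ii)} There is a sequence with $\xi(n)\in\{0,\pm1,\pm2\}$ and $\xi(n)\equiv\mu(n)\pmod2$ whose zeros are equidistributed at the scale $\sigma^{-1/3}\ell^{4/3}$, but not at the scale $\sigma^{-c}$ for any $c>1/3$. It agrees with $\mu^2$ outside a set of density zero.
\end{theorem}

The sequence in (ii) has the same spectral measure as $\mu^2$. It is therefore a sequence of the kind studied in \cite{bbs2} whose true exponent is known and is less than $1/2$.

\section{Nuts and bolts}\label{nuts}

From now on $x$ is large. The letters $c$ and $C$ denote positive constants which may change from line to line, except that $c$ keeps its meaning in the scale $\sigma^{-c}$.

By \eqref{reg1}, we have $\nu\ll\sigma\ll\nu^{6/5}$, so that $\ell\asymp\log\nu$ and $\sigma^{3/4}=o(\nu)$. Repeated use of \eqref{reg2} gives $\Phi''(t)\asymp1/\sigma$ for $\nu/2\le t\le2\nu$. Since $\sigma^{-1/5}=o(\nu/\sigma)$, it follows that
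\begin{equation}\label{slow}
\nu(x')\sim\nu(x),\qquad\sigma(x')\asymp\sigma(x)\qquad(|x'-x|\le\sigma^{-1/5}).
\end{equation}
Cauchy's estimate and \eqref{reg2} also give
\begin{equation}\label{slow2}
\frac{d\log\sigma}{dx}=-\sigma^2\Phi'''(\nu)\ll\frac{\sigma}{\nu}\ll\sigma^{1/6}.
\end{equation}

Define
\begin{equation*}
w(n):=a(n)e^{nx-V},\qquad\Psi(\zeta):=\Phi(\zeta)-\Phi(\nu)-x(\zeta-\nu).
\end{equation*}
There is a fixed integer $n_1$ such that $\Psi$ is convex on $[n_1,\infty)$ and $w(n)=e^{-\Psi(n)}$ for $n\ge n_1$. For $n<n_1$ we have $w(n)\ll w(n_1)$. As $\Psi(\nu)=\Psi'(\nu)=0$, there is a constant $B\ge1$ with
\begin{equation}\label{psi}
|\Psi(\zeta)|\le B|\zeta-\nu|^2/\sigma\qquad(|\zeta-\nu|\le c_0\nu).
\end{equation}
Let $0\le Y\le\nu/2$. By convexity, $\Psi(n)\ge cY^2/\sigma$ when $n\ge n_1$ and $|n-\nu|\ge Y$. Also, $\Psi'(t)\gg\nu/\sigma\gg\nu^{-1/5}$ for $t\ge2\nu$. Hence, for fixed $A\ge0$,
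\begin{equation}\label{tail}
\sum_{|n-\nu|\ge Y}(n+1)^Aw(n)\ll\nu^{A+1}e^{-cY^2/\sigma}.
\end{equation}
The case $Y=0$ shows that
\begin{equation}\label{upper}
u(x+i\theta)\le C\ell.
\end{equation}

An arc $J\subset\mathbb{R}/2\pi\mathbb{Z}$ of length $\delta$ will be called \emph{deep} if
\begin{equation*}
u(x+i\theta)\le-\sigma\delta^2\qquad\text{for all }\theta\in J.
\end{equation*}
We use this notion only in the range
\begin{equation}\label{range}
\sqrt{\ell/\sigma}\le\delta\le\sigma^{-1/4}.
\end{equation}
On the other arcs, a standard argument of potential theory controls $u$; compare \cite[Section 3]{bbs2}.

\begin{lemma}\label{shallow}
Let $\delta$ satisfy \eqref{range}. If an arc $J$ of length $\delta$ is not deep, then $\int_J|u(x+i\theta)|\,d\theta\ll\sigma\delta^3$.
\end{lemma}

\begin{proof}
Choose $s_0\in x+iJ$ with $u(s_0)>-\sigma\delta^2$. The function
\begin{equation*}
v(s):=\log|F(e^s)|-V(x)-\nu(x)(\Re s-x)
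\end{equation*}
is subharmonic and equals $u$ on the line $\Re s=x$. By \eqref{slow} and \eqref{upper}, it is at most $M:=C\sigma\delta^2$ in the disc $|s-s_0|\le3\delta$. In this disc, $M-v$ is the sum of a non-negative harmonic function and the Green potential of a positive measure. By Harnack's inequality, the harmonic part is at most twice its value at $s_0$ throughout $x+iJ$. For the Green function $\mathcal{G}$ of the disc, we have
\begin{equation*}
\int_J\mathcal{G}(x+i\theta,\zeta)\,d\theta\ll\delta\,\mathcal{G}(s_0,\zeta)
\end{equation*}
uniformly in $\zeta$. If $|\zeta-s_0|>2\delta$, this is again Harnack's inequality. Otherwise it follows from $\mathcal{G}(s_0,\zeta)\ge\log(3/2)$ and $\mathcal{G}(s,\zeta)\le\log(6\delta/|s-\zeta|)$. Therefore $\int_J(M-v)\,d\theta\ll\delta(M-v(s_0))\ll\sigma\delta^3$, and the lemma follows.
\end{proof}

We shall also need the following criterion \cite[Proposition 1]{bbs2}.

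\begin{theorem}[Benatar, Borichev and Sodin]\label{bbsprop}
Let $U$ be a radial $C^2$ subharmonic function whose Riesz measure $\gamma$ has density $\Gamma$ with respect to area. Let $\rho$ be a positive radial $C^1$ function such that, as $R\to\infty$,
\begin{equation*}
\rho'(R)\to0,\qquad\Gamma(R)\rho(R)^2\to\infty,\qquad\sup_{|R'-R|\le\rho(R)}\left|\frac{\Gamma(R')}{\Gamma(R)}-1\right|\to0.
\end{equation*}
Suppose that $\log|F|\le U+O(1+\Gamma\rho^2)$ everywhere. Suppose also that $\log|F|\ge U-O(1+\Gamma\rho^2)$ on a set $\mathcal{W}$ for which the discs $|z-z_0|<\rho(z_0)$, $z_0\in\mathcal{W}$, cover the complement of a bounded set. Then \eqref{equi} holds for some $C$ and all compact $\Omega$.
\end{theorem}

\section{A transformation which removes the weights}\label{window}

To use the integrality of $\xi$, we must replace $w(n)$ by a window which is constant up to an exponentially small error. The next lemma does this while preserving smallness on the deep arcs.

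\begin{lemma}\label{flat}
There is a constant $c_1\in(0,1)$ with the following property. For each $\delta$ satisfying \eqref{range}, there is a trigonometric polynomial $T(\theta)=\sum_n\tilde\xi(n)e^{in\theta}$ such that

\textup{(a)} $|T(\theta)|\le\sigma^C$ for all $\theta$;

\textup{(b)} $|T(\theta)|\le\sigma^Ce^{-c_1\sigma\delta^2}$ on the middle half of every deep arc of length $\delta$;

\textup{(c)} $|\tilde\xi(n)-\xi(n)|\le\sigma^Ce^{-c_1\sigma\delta^2}$ for $|n-\nu|\le c_1\sigma\delta$.
\end{lemma}

\begin{proof}
Put $X:=\sigma\delta$, $Y:=X/(32B)$ and $\Lambda:=\sigma\delta^2$, with $B$ as in \eqref{psi}. Note that $X\to\infty$ and $X=o(\nu)$. Let $m_\pm$ be halves of odd integers within distance $1$ of $\nu\pm X$. For real $y$ with $|y-\nu|\le Y$, define
\begin{equation*}
g_y(\zeta):=\exp\left(\Psi(\zeta)-\frac{3B(\zeta-y)^2}{\sigma}\right),\qquad S_y(\phi):=\sum_{m_-<n<m_+}g_y(n)e^{in\phi}.
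\end{equation*}
If $\zeta=y+p+iq$ with $p,q$ real, then $|\zeta-\nu|^2\le2p^2+2Y^2+q^2$. So \eqref{psi} gives, for $|\zeta-\nu|\le2X$,
\begin{equation}\label{gbound}
|g_y(\zeta)|\le\exp\left(\frac{\Lambda}{512B}-\frac{Bp^2}{\sigma}+\frac{4Bq^2}{\sigma}\right).
\end{equation}
In particular, $S_y(\phi)\ll Xe^{\Lambda/2}$ for all real $\phi$.

Now let $\delta/4\le\phi\le2\pi-\delta/4$. By the residue theorem,
\begin{equation*}
S_y(\phi)=\oint g_y(\zeta)\frac{e^{i\zeta\phi}}{e^{2\pi i\zeta}-1}\,d\zeta,
\end{equation*}
where the contour is the rectangle with sides $\Re\zeta=m_\pm$ and $\Im\zeta=\pm Y$. On it, the fraction is $O(e^{-\delta|q|/4})$, while $4Bq^2/\sigma\le\delta|q|/8$. On the horizontal sides $\delta|q|/8=\Lambda/(256B)$. On the vertical sides $|p|\ge X/2$, so that $Bp^2/\sigma\ge\Lambda/4$. Hence \eqref{gbound} yields
\begin{equation}\label{Sbound}
S_y(\phi)\ll Xe^{-\Lambda/(512B)}\qquad(\delta/4\le\phi\le2\pi-\delta/4).
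\end{equation}

Let $G(\theta):=\sum\xi(n)w(n)e^{in\theta}$, so that $|G(\theta)|=e^{u(x+i\theta)}$. Since $w(n)=e^{-\Psi(n)}$ in the range of summation,
\begin{equation*}
T_y(\theta):=\sum_{m_-<n<m_+}\xi(n)e^{-3B(n-y)^2/\sigma}e^{in\theta}=\frac{1}{2\pi}\int_{-\pi}^{\pi}G(\theta-\phi)S_y(\phi)\,d\phi.
\end{equation*}
If $\theta$ lies in the middle half of a deep arc of length $\delta$, then $|G(\theta-\phi)|\le e^{-\Lambda}$ for $|\phi|\le\delta/4$. For the remaining $\phi$ we use \eqref{upper} and \eqref{Sbound}. This gives $|T_y(\theta)|\le\sigma^Ce^{-\Lambda/(512B)}$.

Finally, set
\begin{equation*}
T(\theta):=\sqrt{\frac{3B}{\pi\sigma}}\int_{\nu-Y}^{\nu+Y}T_y(\theta)\,dy.
\end{equation*}
Then $\tilde\xi(n)=\xi(n)W(n)$ with $0\le W(n)\le1$. For $|n-\nu|\le Y/2$, the Gaussian tail bound gives
\begin{equation*}
1-W(n)\le2e^{-3BY^2/(4\sigma)}=2e^{-3\Lambda/(4096B)}.
\end{equation*}
All three assertions follow with $c_1=1/(2048B)$.
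\end{proof}

\section{The number of deep arcs and the proof of Theorem \ref{mean}}\label{count}

We first construct a monic polynomial which is small away from a given family of arcs. The point is that the saving in the exponent is proportional to the number of arcs, whereas the loss on the arcs does not depend on that number.

\begin{lemma}\label{poly}
There is an absolute constant $c_2\in(0,1/(4\pi))$ with the following property. Let $0<\delta\le1$, and let $\theta_1,\dots,\theta_M\in\mathbb{R}/2\pi\mathbb{Z}$ have mutual distances at least $\delta$. For each $d\ge1$, there is a monic $P\in\mathbb{C}[z]$ of degree $d$ such that $|P(e^{-i\theta})|\le2\delta^{-1}e^{\delta d}$ for all $\theta$, and
\begin{equation*}
|P(e^{-i\theta})|\le2\delta^{-1}e^{-c_2M\delta^2d}
\end{equation*}
whenever $\theta$ has distance at least $\delta/4$ from every $\theta_j$.
\end{lemma}

\begin{proof}
The function $f(t):=(1-t^2)(\sin t/t)^4$ is $O((1+t^2)^{-1})$ and is non-positive for $|t|\ge1$. Its integral over $\mathbb{R}$ is $2\pi/3-\pi/2=\pi/6$, and its Fourier transform vanishes outside $[-4,4]$. By Poisson summation,
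\begin{equation*}
h(\theta):=\sum_{j=1}^{M}\sum_{m\in\mathbb{Z}}f\left(\frac{4(\theta-\theta_j+2\pi m)}{\delta}\right)=\sum_{|k|\le16/\delta}h_ke^{ik\theta},\qquad h_0=\frac{M\delta}{48}.
\end{equation*}
The separation of the $\theta_j$ shows that $|h|$ is bounded by an absolute constant. Also, $h(\theta)\le0$ if $\theta$ has distance at least $\delta/4$ from every $\theta_j$.

Put $g(z):=2\sum_{k\ge1}h_kz^k$, so that $\Re g(e^{i\theta})=h(\theta)-h_0$. Multiplying $e^{|t|}$ by a smooth cutoff, we can write $e^{|t|}=\int_{\mathbb{R}}\psi(y)e^{ity}\,dy$ for $|t|\le16$, with a fixed integrable function $\psi$. Then
\begin{equation*}
\Re g(e^{\delta+i\theta})+h_0=\sum_kh_ke^{\delta|k|}e^{ik\theta}=\int_{\mathbb{R}}h(\theta+\delta y)\psi(y)\,dy.
\end{equation*}
Hence $|\Re g|\le C_1$ on the disc $|z|\le e^{\delta}$, for an absolute constant $C_1\ge1$.

Let $\lambda:=\delta d/(2C_1)$, and let $P^*$ be the Taylor polynomial of degree $d$ of $e^{\lambda g}$ at the origin. Since $|e^{\lambda g}|\le e^{\delta d/2}$ on $|z|\le e^{\delta}$, Cauchy's estimates give
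\begin{equation*}
|P^*(e^{i\theta})|\le e^{\lambda(h(\theta)-h_0)}+\delta^{-1}e^{-\delta d/2}.
\end{equation*}
As $P^*(0)=1$, the polynomial $P(z):=z^dP^*(1/z)$ is monic of degree $d$. Since $M\delta\le2\pi$, it satisfies both bounds with $c_2=1/(96C_1)$.
\end{proof}

\begin{lemma}\label{few}
Let $\delta$ satisfy \eqref{range}, put $H:=c_1\sigma\delta$, and let $d\ge1$ be an integer with $2d\le\min\{H,\mathcal{L}(\nu,H)\}$. If there are $M$ deep arcs of length $\delta$ with disjoint interiors, then $M\delta^2d\ll\ell$.
\end{lemma}

\begin{proof}
Let $I:=[\nu-H,\nu+H]$. Take $T$ from Lemma \ref{flat}, and take $P(z)=\sum_{j=0}^dp_jz^j$ from Lemma \ref{poly}, applied to the midpoints of the arcs. We have
\begin{equation*}
\sum_{j=0}^dp_j\tilde\xi(n+j)=\frac{1}{2\pi}\int_0^{2\pi}T(\theta)P(e^{-i\theta})e^{-in\theta}\,d\theta.
\end{equation*}
Outside the middle halves of the arcs, the integrand is at most $\sigma^Ce^{-c_2M\delta^2d}$ in modulus. On the middle halves, it is at most
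\begin{equation}\label{onarcs}
\sigma^Ce^{\delta d-\delta H}\le\sigma^Ce^{-\delta d}\le\sigma^Ce^{-c_2M\delta^2d}.
\end{equation}
Suppose that $n,n+d\in I$. Since $|p_j|\le2\delta^{-1}e^{\delta d}$, Lemma \ref{flat}(c) shows that replacing $\tilde\xi$ by $\xi$ causes an error which is also bounded by \eqref{onarcs}. Therefore
\begin{equation}\label{small}
\Bigl|\sum_{j=0}^dp_j\xi(n+j)\Bigr|\le\sigma^Ce^{-c_2M\delta^2d}\qquad(n,\,n+d\in I).
\end{equation}

By assumption, $\xi$ satisfies no recurrence of order $2d-1$ on $I$. So the vectors
\begin{equation*}
(\xi(n),\xi(n+1),\dots,\xi(n+2d-1))\qquad(n,\,n+2d-1\in I)
\end{equation*}
span $\mathbb{Q}^{2d}$. Take $2d$ independent ones as the rows of a matrix. Its determinant is a non-zero integer.

Multiply this matrix on the right by the matrix whose columns are the coefficient vectors of
\begin{equation*}
1,\ z,\ \dots,\ z^{d-1},\ P(z),\ zP(z),\ \dots,\ z^{d-1}P(z).
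\end{equation*}
The latter matrix is triangular with ones on the diagonal, so the determinant does not change. In the product, the entries of the first $d$ columns are at most $\sigma^C$ in modulus, and those of the last $d$ columns satisfy \eqref{small}. Hadamard's inequality gives
\begin{equation*}
1\le\sigma^{Cd}e^{-c_2M\delta^2d^2}.
\end{equation*}
Taking logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{mean}}]
Put $\delta_0:=\max\{H_0/(c_1\sigma),\sqrt{\ell/\sigma}\}$, and let $\delta_0\le\delta\le\sigma^{-1/4}$. Then $H=c_1\sigma\delta$ lies in the range of \eqref{hyp}, and $H/K\to\infty$. We may apply Lemma \ref{few} with $d=\lfloor H/(2K)\rfloor$. It shows that a family of deep arcs of length $\delta$ with disjoint interiors has at most
\begin{equation}\label{Mbound}
\frac{C_2K\ell}{\sigma\delta^3}
\end{equation}
members, for a constant $C_2\ge1$.

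Let $\delta_1:=(2C_2K\ell/\sigma)^{1/3}$. The assumptions on $K$ and $H_0$ ensure that $\delta_0\le\delta_1$ and $2\delta_1\le\sigma^{-1/4}$. By \eqref{Mbound}, no arc with length in $[\delta_1,2\delta_1]$ is deep. Lemma \ref{shallow}, applied to an arc of length $\delta_1$ containing $J$, now gives \eqref{mean2}.

To prove \eqref{mean1}, consider the dyadic partitions of the circle, from the one whose arcs have length in $[\delta_1,2\delta_1)$ down to the one whose arcs have length in $[\delta_0,2\delta_0)$. There are $O(\ell)$ such partitions, and the first contains no deep arc. So the circle is covered by arcs of two kinds: deep arcs whose parent is not deep, and arcs of the last partition which are not deep.

If an arc of the first kind has length $\delta$, then Lemma \ref{shallow}, applied to its parent, shows that it contributes $O(\sigma\delta^3)$ to the integral in \eqref{mean1}. By \eqref{Mbound}, such arcs contribute $O(K\ell)$ in each partition, and hence $O(K\ell^2)$ in all. By Lemma \ref{shallow} again, the arcs of the second kind contribute $O(\sigma\delta_0^2)=O(H_0^2/\sigma+\ell)$ in all. This proves \eqref{mean1}.
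\end{proof}

\section{Recurrences which vanish on many progressions}\label{rec}

Each progression on which a recurrence sequence vanishes forces its characteristic roots to occur in groups of two or more. For coprime moduli these constraints multiply.

\begin{proof}[Proof of Theorem \textup{\ref{complexity}}]
Suppose that $\eta$ satisfies a recurrence of order $N<\min\{2^k,H/(2Q)\}$. Remove the vanishing coefficients at both ends of the recurrence. This leaves a polynomial $b$ of degree at most $N$, with $b(0)\ne0$. Let $S$ denote the shift operator. Running the shortened recurrence in both directions, we obtain a sequence $\eta^*:\mathbb{Z}\to\mathbb{F}$ with $b(S)\eta^*=0$ which agrees with $\eta$ on $[t-H+N,t+H-N]$. This interval contains $[t-H/2,t+H/2]$, so $\eta^*\ne0$.

Over an algebraic closure of $\mathbb{F}$, decompose $\eta^*$ into generalized eigenvectors of $S$:
\begin{equation*}
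\eta^*=\sum_{\omega\in\Sigma}\eta_\omega,\qquad\eta_\omega\ne0,\qquad(S-\omega)^N\eta_\omega=0.
\end{equation*}
Here $\Sigma$ is a non-empty set of roots of $b$. Thus $0\notin\Sigma$ and $|\Sigma|\le N$.

Fix $q=q_i$, and let $\mathcal{R}$ be a residue class modulo $q$ on which $\eta$ vanishes. The sequence $\eta^*$ is annihilated by $\prod(S^q-\omega^q)$, where $\omega$ runs over the roots of $b$ with multiplicity. Its restriction to $\mathcal{R}$ therefore satisfies a recurrence of order at most $N$ whose first and last coefficients are non-zero. This restriction has at least $\lfloor H/Q\rfloor\ge N$ consecutive zeros, so it vanishes identically. Generalized eigenspaces for distinct eigenvalues of $S^q$ are independent. Hence, for each $\lambda$,
\begin{equation}\label{group}
\sum_{\omega\in\Sigma,\ \omega^q=\lambda}\eta_\omega(n)=0\qquad(n\in\mathcal{R}).
\end{equation}

We claim that none of these sums consists of a single term $\eta_\omega$. Since $q\omega^{q-1}\ne0$, the element $z$ is congruent modulo $(z-\omega)^N$ to a polynomial in $z^q$. So $\eta_\omega(n+1)$ is a fixed linear combination of the values $\eta_\omega(n+qm)$, $m\ge0$. If $\eta_\omega$ vanished on $\mathcal{R}$, it would therefore vanish on $\mathcal{R}+1$, and by induction everywhere. This proves the claim.

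Thus $\Sigma$ has the following property: for each $\omega\in\Sigma$ and each $i\le k$, there is an $\omega'\in\Sigma$ with $\omega'\ne\omega$ and $(\omega'/\omega)^{q_i}=1$. We show by induction on $k$ that a non-empty set with this property has at least $2^k$ elements. The case $k=0$ is trivial. For $k\ge1$, take a pair $\omega,\omega'$ belonging to $q_k$. By coprimality, they lie in different cosets of the group of $(q_1\cdots q_{k-1})$-th roots of unity. The part of $\Sigma$ in each of these two cosets has the property for $q_1,\dots,q_{k-1}$, and so has at least $2^{k-1}$ elements.

It follows that $N\ge|\Sigma|\ge2^k$, which is a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{zeros} and its corollaries}\label{proofs}

\begin{proof}[Proof of Theorem \textup{\ref{zeros}}]
Let $k$ be the least integer with $2^k>\sigma$. By (S1), we can choose $k$ primes of size $O(\ell\log\ell)$, different from the characteristic of $\mathbb{F}$, such that $\eta$ vanishes on a residue class modulo the square of each. Take these squares as $q_1,\dots,q_k$. Their maximum $Q$ satisfies $2Q\le\ell^3$.

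A recurrence for $\xi$ over $\mathbb{Q}$ can be scaled to have coprime integer coefficients, and it then gives a recurrence for $\eta$ over $\mathbb{F}$. By (S2) and Theorem \ref{complexity}, the hypothesis \eqref{hyp} therefore holds with $K=\ell^3$ and $H_0=C\nu^{\vartheta}$. We have $H_0\le\sigma^{2/3}$ because $\vartheta<2/3$. So \eqref{z1} follows from \eqref{mean1}.

Put $\epsilon:=\sqrt{E/\sigma}$. By \eqref{slow}, the bound \eqref{z1} holds with the same $E$ at all $x'$ with $|x'-x|\le\sigma^{-1/5}$. By Jensen's formula, $m(x):=\frac{1}{2\pi}\int_0^{2\pi}\log|F(e^{x+i\theta})|\,d\theta$ is convex, with right derivative $n_F(e^x)$. Hence
\begin{equation*}
\frac{m(x)-m(x-\epsilon)}{\epsilon}\le n_F(R)\le\frac{m(x+\epsilon)-m(x)}{\epsilon}.
\end{equation*}
Since $m=V+O(E)$, both bounds equal $\nu+O(\sigma\epsilon+E/\epsilon)$. This is \eqref{z2}.

For \eqref{z3}, we work with $s=\log z$, in which $\frac{1}{2\pi}\Delta u=n_F-\gamma$ as distributions. Let $\mathcal{U}$ be the $2\epsilon$-neighbourhood of the boundary of the square corresponding to $\mathcal{Q}(0,\delta)$. Its area is $O(\delta\epsilon)$. The indicator of the square has a smooth majorant and a smooth minorant with values in $[0,1]$, which agree with it outside $\mathcal{U}$ and have Laplacian $O(\epsilon^{-2})$. Integrating their translates by $i\theta$ against $n_F-\gamma$, we get
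\begin{equation*}
|n_F(\mathcal{Q}(\theta,\delta))-\gamma(\mathcal{Q}(\theta,\delta))|\ll\sigma\delta\epsilon+\epsilon^{-2}\iint_{\mathcal{U}}|u(s+i\theta)|\,dA(s).
\end{equation*}
By \eqref{z1}, the integral of the right-hand side over $\theta$ is $O(\sigma\delta\epsilon+\delta E/\epsilon)=O(\sigma\delta\epsilon)$. Division by $\gamma(\mathcal{Q}(\theta,\delta))\asymp\sigma\delta^2$ gives \eqref{z3}.

Next, let $\delta_*:=\sigma^{-1/3}\ell^{4/3}$. We apply Theorem \ref{bbsprop} with the radial potential $U$ of $\gamma$ which equals $V$ for large $R$, and with $\rho=R\delta_*$. Then $\Gamma=\sigma/(2\pi R^2)$ and $\Gamma\rho^2\asymp\sigma\delta_*^2$. The conditions on $\rho$ and $\Gamma$ follow from \eqref{slow2}, and the upper bound for $\log|F|$ follows from \eqref{upper}. By \eqref{mean2}, every arc of length $\delta_*$ on every large circle contains a point at which
\begin{equation*}
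|u|\ll\ell^4/\delta_*=\sigma\delta_*^2.
\end{equation*}
These points form an admissible set $\mathcal{W}$. So the zeros are equidistributed at the scale $\delta_*$.

Finally, take $\Omega$ in \eqref{equi} to be a sector. The neighbourhood of its circular side has $\gamma$-measure $O(\sigma\delta_*)$. Since $d\nu=\sigma\,dx$ and $\sigma\gg\nu$, the neighbourhoods of its straight sides have $\gamma$-measure
\begin{equation*}
\ll1+\int_2^{2\nu}t^{-1/3}\log^{4/3}t\,dt\ll\sigma^{2/3}\ell^{4/3}.
\end{equation*}
This proves \eqref{z4}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{examples}}]
All the sequences have polynomial growth. Since $\nu\ll\sigma$, it is enough to show that they are sifted with exponent $1/2$.

In case (i), take $\mathbb{F}=\mathbb{Q}$ and the classes $0\bmod p^2$. For large $t$, the number of integers in $(t,t+4\sqrt t]$ which are not square-free is at most
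\begin{equation*}
\sum_{p\le\sqrt{2t}}\left(\frac{4\sqrt t}{p^2}+1\right)\le(2+\sqrt2)\sqrt t.
\end{equation*}
So this interval contains a square-free number, and (S2) holds.

In the other cases we use the classes $p\bmod p^2$, with $p$ odd, whose members are divisible by $p$ exactly once. In case (ii), take $\mathbb{F}=\mathbb{F}_2$. On these classes the divisor sum has the even factor $1+p^k$, while it is odd at every odd square. In case (iii), take $\mathbb{F}=\mathbb{F}_2$ again. Both conditions follow from Jacobi's identity, which gives
\begin{equation*}
\sum_{n\ge1}\tau(n)q^n\equiv q\prod_{n\ge1}(1-q^{8n})^3\equiv\sum_{m\ge0}q^{(2m+1)^2}\pmod 2.
\end{equation*}
In case (iv), take $\mathbb{F}=\mathbb{Q}$ and the primes $p\equiv3\pmod4$, and note that $r_2(n)>0$ when $n$ is a square.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{exptype}}]
Insert $\nu=R+O(1)$, $\sigma\sim R$ and $V=R+O(\log R)$ into Corollary \ref{examples}. The indicator of the primes vanishes on the classes $0\bmod p^2$. By the theorem of Baker, Harman and Pintz \cite{bhp}, the interval $[t-t^{21/40},t]$ contains a prime for all large $t$. So this indicator is sifted with exponent $21/40$, and Theorem \ref{zeros} applies with $E\ll R^{1/20}$.
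\end{proof}

\section{Examples attaining the exponents}\label{sharpness}

\subsection{The exponent $1/2$}

\begin{proof}[Proof of Theorem \textup{\ref{sharp}(i)}]
Choose primes $p_j$ with $p_{j+1}\ge4p_j$. Put $\xi(p_j)=p_j^3$, and $\xi(n)=\mu^2(n)$ for all other $n\ge1$. Let $p=p_j$ be large, and let $x$ be such that $B(\nu-p)^2\le\sigma\log p$. By \eqref{psi}, we have $\xi(p)w(p)\ge p^2$. By \eqref{tail}, the sum of $|\xi(n)|w(n)$ over $n\ne p$ is $O(p)$. Rouch\'e's theorem now shows that $F$ has no zero on $|z|=e^x$ and exactly $p$ zeros inside this circle. The condition on $x$ allows $\nu$ to run over an interval of length $\gg\sqrt{\sigma\ell}$, and hence $x$ over an interval of length $\gg\sqrt{\ell/\sigma}$. Both assertions follow.
\end{proof}

\subsection{The exponent $1/3$}

We shall make $F$ exponentially small near a sequence of points on the positive axis. The device is noise shaping, with the filters that G\"unt\"urk \cite{gunturk} introduced for one-bit quantization. We include the short proof of the bound that we need.

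\begin{lemma}\label{filter}
For $0\le j<k$, let $m_j:=1+10j^2$ and $\lambda_j:=\prod_{i\ne j}m_i/(m_i-m_j)$. Then $\sum_j|\lambda_j|<2$, and every smooth complex-valued function $f$ satisfies
\begin{equation}\label{lagrange}
\Bigl|f(n)-\sum_{j=0}^{k-1}\lambda_jf(n+m_j)\Bigr|\le\frac{(10k^2)^k}{k!}\max_{n\le t\le n+10k^2}|f^{(k)}(t)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi:=\prod_{i\ge1}(1+1/(10i^2))\le e^{\pi^2/60}$. Then $|\lambda_0|\le\Pi$, and for $j\ge1$,
\begin{equation*}
|\lambda_j|\le\frac{\Pi}{10j^2}\prod_{\substack{1\le i<k\\ i\ne j}}\frac{i^2}{|i^2-j^2|}=\frac{\Pi}{10j^2}\cdot\frac{2\,((k-1)!)^2}{(k-1-j)!\,(k-1+j)!}\le\frac{\Pi}{5j^2}.
\end{equation*}
Thus $\sum_j|\lambda_j|\le\Pi(1+\pi^2/30)<2$. The sum in \eqref{lagrange} is the value at $n$ of the Lagrange interpolant of $f$ with nodes $n+m_j$. So the left-hand side equals $\prod_jm_j$ times the modulus of a divided difference of $f$ of order $k$. The latter is at most $\max|f^{(k)}|/k!$.
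\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{sharp}(ii)}]
Let $x$ run through the values for which $\nu$ is a large power of $4$. For a small constant $c_3>0$, to be fixed below, put
\begin{equation*}
k:=\lfloor c_3\sigma^{1/3}\rfloor,\qquad Y:=\sqrt{k\sigma},\qquad\mathcal{B}:=\{n:|n-\nu|\le2Y\}.
\end{equation*}
Then $k^2/Y\le c_3^{3/2}$, so we may assume that $10k^2\le Y$. Since $Y=o(\nu)$, the blocks $\mathcal{B}$ are disjoint and their union has density zero. Outside the blocks, let $\xi=\mu^2$.

Fix one block, and put $r(n)=0$ for $n\notin\mathcal{B}$. For $n\in\mathcal{B}$, in increasing order, choose an integer $\xi(n)\equiv\mu(n)\pmod2$ such that
\begin{equation*}
r(n):=\xi(n)+\sum_{j=0}^{k-1}\lambda_jr(n-m_j)
\end{equation*}
lies in $[-1,1]$. The finitely supported sequence $\xi^*(n):=r(n)-\sum_j\lambda_jr(n-m_j)$ agrees with $\xi$ on $\mathcal{B}$, and $|\xi^*(n)|<3$ by Lemma \ref{filter}. Hence $|\xi(n)|\le2$. The sequence $\xi$ is sifted with exponent $1/2$ over $\mathbb{F}_2$, so Theorem \ref{zeros} applies to it with $E\ll\ell^5$. This proves the positive assertion.

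Let $\rho_1:=\sigma^{-1/3}/\ell$. We claim that there is a constant $c_4>0$ such that
\begin{equation}\label{well}
u(s)\le-c_4\sigma^{1/3}\qquad(|s-x|\le\rho_1).
\end{equation}
Write $s=x'+i\theta$, and let $w$ and $\Psi$ now be the functions attached to $x'$. We have $\nu(x')=\nu+o(Y)$. So \eqref{tail} gives, for a constant $c_5>0$,
\begin{equation}\label{outside}
\sum_n|\xi(n)-\xi^*(n)|\,w(n)\ll\nu e^{-c_5k}.
\end{equation}
With $f(\zeta):=e^{-\Psi(\zeta)+i\theta\zeta}$, we also have
\begin{equation}\label{inside}
\sum_n\xi^*(n)w(n)e^{in\theta}=\sum_{n\in\mathcal{B}}r(n)\Bigl(f(n)-\sum_j\lambda_jf(n+m_j)\Bigr).
\end{equation}
By \eqref{psi}, $|f(\zeta)|\le e^{C_3k}$ for $|\zeta-\nu|\le4Y$, where $C_3$ does not depend on $c_3$. Cauchy's estimate on circles of radius $Y$ and \eqref{lagrange} then bound each term in \eqref{inside} by $(10e^{C_3}k^2/Y)^k$. We fix $c_3$ so small that this is at most $e^{-k}$. Together with \eqref{outside}, this proves \eqref{well}.

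Suppose now that the zeros are equidistributed at the scale $\sigma^{-c}$, with $c>1/3$. Put $\rho_2:=\sigma^{-1/3}\ell^6$. Let $D_t$ be the disc $|s-x|\le t$, and let $\bar u(t)$ be the mean of $u$ over its boundary. For $\rho_1\le t\le\rho_2$, the inequality \eqref{equi} gives $n_F(D_t)-\gamma(D_t)\ll t\sigma^{1-c}$. By Jensen's formula,
\begin{equation*}
\bar u(t)-\bar u(\rho_1)=\int_{\rho_1}^{t}\frac{n_F(D_y)-\gamma(D_y)}{y}\,dy\ll\rho_2\sigma^{1-c}=o(\sigma^{1/3}).
\end{equation*}
By \eqref{well}, it follows that $\bar u(t)\le-\frac12c_4\sigma^{1/3}$ throughout this range. Consequently,
\begin{equation*}
\iint_{D_{\rho_2}}|u|\,dA\gg\sigma^{1/3}\rho_2^2=\rho_2\ell^6.
\end{equation*}
On the other hand, \eqref{z1} shows that this integral is $O(\rho_2\ell^5)$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks and open questions}\label{cr}

For $\mu$ and $\mu^2$, we have reached the scale $\sigma^{-1/2+o(1)}$ in almost all directions, but only $\sigma^{-1/3+o(1)}$ in all directions. We have not determined the best scale in \eqref{equi} for these two particular sequences. We expect it to be $\sigma^{-1/2+o(1)}$. Theorem \ref{sharp}(ii) shows that a proof would have to use more than the size, the integrality and the parity of the coefficients. In the same way, Theorem \ref{sharp}(i) shows that the exponent in \eqref{z2} is sharp for the class, but it does not exclude a smaller error for $\mu$ itself.

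The Liouville function does not vanish modulo any prime, so Theorem \ref{complexity} does not apply to it. Is its linear complexity on $[t-H,t+H]$ at least $Ht^{-o(1)}$ for all $H$ between $\sqrt t$ and $t/2$? By Theorem \ref{mean}, a positive answer would give \eqref{z1}--\eqref{z3} for this function with $E=\sigma^{o(1)}$.

Finally, the analyticity of the weights enters the upper bounds through Lemma \ref{flat}, where errors must be exponentially small. It would be interesting to know whether \eqref{z1} holds for $\mu$ under the weaker smoothness assumptions of \cite{bbs2}.

\end{document}
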